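\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, mathtools, enumitem, hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{examp}[equation]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\Lb}{\mathbf{L}}
\newcommand{\Nb}{\mathbf{N}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RB}{\mathbf{RB}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\TL}{\mathbf{TL}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\e}{\mathsf{e}}
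\newcommand{\m}{\mathsf{m}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\pn}{\mathsf{rank}}
\newcommand{\ot}{\otimes}
\DeclareRobustCommand{\stirling}{\genfrac\{\}{0pt}{}}
\newcommand{\spt}[4]{\begin{array}{|c|c|c|c|}\hline
 & &\cdots&#1\\ \hline
 #2&#3&\multicolumn{2}{c}{}\\ \cline{1-2}
 #4&\multicolumn{3}{c}{}\\ \cline{1-1}\end{array}}

\title[Set-partition tableaux and a dimension count]{Set-partition tableaux and a dimension count \\ for diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partition algebra and its Brauer, rook-Brauer, rook monoid, and planar subalgebras have bases of diagrams. Halverson and Jacobson showed that their irreducible modules are given by an action of these diagrams on standard set-partition tableaux, extending Young's natural representation. We give a short proof. A tableau is read as half of a diagram, so that the action is concatenation. Cutting diagrams in half shows that the regular representation is the sum of the tableau modules, each repeated as often as its dimension. This fact alone implies that the modules are irreducible, that no two are isomorphic, and that there are no others. The argument uses no idempotents, bilinear forms, or basic construction, and it covers every parameter for which the algebra is semisimple. We also rederive the character formula of Halverson and Jacobson by counting equivariant surjections.
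\end{abstract}

\maketitle

\noindent
{\small \emph{Mathematics Subject Classification} (2020): 05E10, 05E18, 20C30}

\noindent
{\small \emph{Keywords}: Partition algebra, diagram algebras, set-partition tableaux, natural representation, characters}

\section{Introduction}

The partition algebra $\Pb_k(n)$ is spanned by the set partitions of two rows of $k$ vertices, which are multiplied by stacking. Martin \cite{Ma1} and Jones \cite{Jo} introduced it in connection with the Potts model, and for integers $n\ge 2k$ it is the centralizer of the symmetric group $\Sb_n$ on $(\CC^n)^{\ot k}$. Restricting the blocks, or forbidding crossings, gives the Brauer, rook-Brauer, rook monoid, Temperley-Lieb, and Motzkin algebras, among others. We write $\A_k$ for any one of the ten algebras listed in Section~\ref{subsec:subalgebras}.

A set-partition tableau is a Young diagram filled with the blocks of a set partition of $\{1,\dots,k\}$. These tableaux appear in \cite{BHH} and \cite{OZ}, where they count multiplicities in tensor space. The main theorem of Halverson and Jacobson \cite[Secs.~4.2, 4.3]{HJ} is that the standard ones are bases of the irreducible $\A_k$-modules, with diagrams acting by a combinatorial rule followed by Garnir straightening. Their proof takes the irreducible modules from the Jones basic construction \cite[Prop.~2.43]{HR} and carries the action from noncrossing factors to symmetric diagrams, and from there to tableaux.

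In this paper we prove the theorem directly (Theorem~\ref{thm:main}). A tableau with $m$ boxes below its first row is a diagram with $k$ vertices on top and $m$ on the bottom, and the combinatorial rule is concatenation. Hence the tableaux of shape $\lambda$ span a module $\A_k^\lambda$. Every diagram is made of two such halves, and when $\A_k$ is semisimple this gives
\begin{equation}\label{eq:intro}
\A_k\;\cong\;\bigoplus_\lambda\,(\A_k^\lambda)^{\oplus\dim\A_k^\lambda}
\end{equation}
as left modules, before anything is known about irreducibility. By \eqref{eq:intro}, the map $\A_k\to\bigoplus_\lambda\End(\A_k^\lambda)$ is injective and its two sides have the same dimension. It is therefore an isomorphism, which finishes the proof. Apart from the basic facts about semisimple algebras, we quote only the classical description of Specht modules, which is already needed to state the theorem. Semisimplicity for $n\ge 2k$ is proved in Lemma~\ref{lemma:semisimple}.

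In Section~\ref{sec:characters} we recover the other principal result of \cite{HJ}, which expands each irreducible character of $\A_k$ in symmetric group characters. The coefficients count set partitions fixed by a permutation. In \cite[Sec.~5.1]{HJ} these set partitions are first classified, following \cite{FaHa}. We count them as the fibers of equivariant surjections, which makes the classification unnecessary.

Modules spanned by half diagrams go back to \cite{HW} for the Brauer algebra and to \cite{Ma1,Ma2} for the partition algebra; see also \cite{DW}. Their bases are matched with tableaux in \cite{HJ,OWZ,MS}, and the factorization in Lemma~\ref{lemma:cut} is the familiar one behind the triangular decompositions of \cite{SS,BV}. The proofs of irreducibility that we know examine the individual modules. They use idempotents and a tower of algebras, as in \cite{Ma2,HR,OWZ}, or the bilinear forms of a cellular structure \cite{GL,Xi,Wi}. The closest to ours is the uniform argument sketched by Mazorchuk \cite[Sec.~2.4]{Maz}. It begins with the same filtration of the regular representation, and goes on to use the endomorphism algebras of the modules, quasi-heredity, and BGG reciprocity. Our contribution is the observation that none of these further steps is needed once the multiplicities in the filtration are recorded. Comparing dimensions is of course an old way to obtain a Wedderburn decomposition, and the identity $\dim\A_k=\sum_\lambda(\dim\A_k^\lambda)^2$ is noted in \cite[Sec.~3.4]{HJ} as a check on the result. Counting equivariant maps one cycle at a time is also classical; see \cite{Ke}.

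\section{Partition Algebras}

\subsection{Set-partition diagrams}

Fix $k\ge1$ and $n\in\CC$. A \emph{$(k,l)$-diagram} is a set partition of a top row $\{1,\dots,k\}$ together with a bottom row $\{1',\dots,l'\}$. Given a $(k,l)$-diagram $d_1$ and an $(l,m)$-diagram $d_2$, identify the bottom row of $d_1$ with the top row of $d_2$ and merge overlapping blocks into \emph{components}. Let $d_1\circ d_2$ be the set partition induced on the two outer rows, let $\ell(d_1,d_2)$ be the number of components that miss both outer rows, and set
\[
d_1d_2=n^{\ell(d_1,d_2)}\,d_1\circ d_2 ,
\]
where $0^0=1$. This product is associative, since both bracketings of a triple product are read off from the components of the same stack of three diagrams. The span of the $(k,k)$-diagrams is the \emph{partition algebra} $\Pb_k(n)$.

We write $d^T$ for $d$ with its rows exchanged, and we identify $\sigma\in\Sb_m$ with the $(m,m)$-diagram whose blocks are $\{\sigma(i),i'\}$. A block is \emph{propagating} if it meets both rows, and $\pn(d)$ is the number of propagating blocks of $d$. A component that meets both outer rows contains a propagating block of each factor, so
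\begin{equation}\label{eq:rank}
\pn(d_1\circ d_2)\le\min(\pn(d_1),\pn(d_2)).
\end{equation}

\subsection{Subalgebras}\label{subsec:subalgebras}

A $(k,l)$-diagram is \emph{planar} if no two of its blocks interleave in the cyclic order $1,\dots,k,l',\dots,1'$. Choosing a condition on blocks from the table below, with or without planarity, defines ten families of diagrams.
\[
\begin{array}{lll}
\text{Condition on each block} & \text{Non-planar} & \text{Planar}\\ \hline
\text{none} & \Pb_k(n) & \mathbf{PP}_k(n)\\
\text{one or two vertices} & \RB_k(n) & \mathbf{M}_k(n)\\
\text{two vertices} & \B_k(n) & \TL_k(n)\\
\text{at most one vertex in each row} & \R_k & \mathbf{PR}_k\\
\text{exactly one vertex in each row} & \CC\Sb_k & \CC\mathbf{1}_k
\end{array}
\]
Each family is closed under concatenation and under $d\mapsto d^T$. Fix one of them, let $\calA_{k,l}$ be its set of $(k,l)$-diagrams, and let $\A_k=\CC\calA_{k,k}\subseteq\Pb_k(n)$ be the algebra named in the table. The permutations in $\calA_{m,m}$ form a group $\G_m$, which is $\Sb_m$ for a non-planar family and trivial for a planar one.

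\subsection{Semisimplicity}\label{subsec:semisimple}

The standing assumption in \cite{HJ} is that $n\ge2k$ is an integer. We recall the standard reason that $\A_k$ is then semisimple, using the action on tensor space from \cite{Jo}.

\begin{lemma}\label{lemma:semisimple}
If $n\ge 2k$ is an integer, then $\A_k$ is semisimple.
\end{lemma}

\begin{proof}
For a diagram $d$, let $M_d$ be the matrix whose rows and columns are indexed by the colorings of the top and bottom rows of $d$ with $n$ colors, with entry $1$ if every block is monochromatic and $0$ otherwise. Each middle component can be colored freely, so $M_{d_1}M_{d_2}=n^{\ell(d_1,d_2)}M_{d_1\circ d_2}$. This representation of $\A_k$ is faithful. Indeed, given $a\neq0$, choose a diagram $d$ in the support of $a$ with as many blocks as possible, and give its blocks distinct colors. Only refinements of $d$ contribute to the corresponding entry of $M_a$, so that entry is the coefficient of $d$.

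Since $M_{d^T}$ is the transpose of $M_d$, we may now regard $\A_k$ as an algebra of matrices closed under the conjugate transpose $a\mapsto a^*$. If $a$ is in the radical, then $a^*a$ is nilpotent and Hermitian. Hence $a^*a=0$, and $a=0$.
\end{proof}

\section{Irreducible Modules}\label{sec:modules}

\subsection{Symmetric group modules}

For $\mu\vdash m$, let $t_c$ be the Young tableau of shape $\mu$ numbered down successive columns. Let $p_\mu=\sum\mathsf{sign}(\gamma)\gamma\rho$, summed over $\gamma$ in the column group and $\rho$ in the row group of $t_c$. The Specht module is $\Sb^\mu=\CC\Sb_m\,p_\mu$, and for a tableau $t=\sigma(t_c)$ we put $\n_t=\sigma p_\mu$. We use the following classical facts \cite[Ch.~2]{Sa}. The vectors $\n_t$ with $t$ standard are a basis of $\Sb^\mu$, the Garnir relations express every other $\n_t$ in this basis, and, with $f^\mu=\dim\Sb^\mu$,
\begin{equation}\label{eq:young}
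\CC\G_m\cong\bigoplus_\mu(\Sb^\mu)^{\oplus f^\mu}
\end{equation}
as left modules when $\G_m=\Sb_m$. For a planar family we allow only $\mu=[m]$, and we take $p_\mu=1$ and $\Sb^\mu=\CC\G_m=\CC$. Then \eqref{eq:young} holds in every case.

\subsection{Half diagrams}

\begin{definition}
A \emph{half diagram} is a $(k,m)$-diagram of rank $m$. Equivalently, it is a set partition of $\{1,\dots,k\}$ with a list $(B_1,\dots,B_m)$ of distinct blocks, where $B_i$ is joined to $i'$. It is \emph{ordered} if $\max B_1<\dots<\max B_m$. Let $\calX_m$ be the set of half diagrams in $\calA_{k,m}$, and let $\calW_m\subseteq\calX_m$ consist of the ordered ones.
\end{definition}

\begin{lemma}\label{lemma:cut}
For $0\le m\le k$, the following maps are bijections:
\begin{enumerate}[label={\rm(\alph*)}]
\item $\calW_m\times\G_m\to\calX_m$, given by $(w,\sigma)\mapsto w\sigma$;
\item $\calX_m\times\calW_m\to\{d\in\calA_{k,k}\mid\pn(d)=m\}$, given by $(x,w)\mapsto xw^T$.
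\end{enumerate}
\end{lemma}

\begin{proof}
(a) Right multiplication by $\sigma$ replaces the list $(B_i)$ with $(B_{\sigma(i)})$, and a list can be sorted in exactly one way. In a planar half diagram the list is already sorted: if $i<j$ and $\max B_j<\max B_i$, then the vertices $\max B_j,\max B_i,j',i'$ exhibit two interleaving blocks.

(b) The product $xw^T$ has the set partition of $x$ on top and that of $w$ on the bottom. It joins the $i$th listed block of $x$ to the $i$th listed block of $w$, and it carries no factor of $n$. So a diagram $d$ of rank $m$ equals $xw^T$ for exactly one pair of half diagrams with $w$ ordered: the bottom row determines $w$, and the joins then determine the list of $x$.

It remains to see that $x$ and $w$ belong to the family when $d$ does. We obtain $x$ from $d$ by erasing all bottom vertices except the last one in each propagating block. Erasing vertices preserves planarity. It also preserves each of the four restrictions on blocks, since under any of them only whole blocks are erased. The same operation on $d^T$ gives $w$ up to the order of its list, so $w\in\calW_m$ by (a).
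\end{proof}

\begin{examp}
The diagram $\{1,3,4'\mid 2,1',3'\mid 4\mid 2'\}$ equals $xw^T$ for $x=\{2,1'\mid 1,3,2'\mid 4\}$ and $w=\{1,3,1'\mid 4,2'\mid 2\}$.
\end{examp}

\subsection{Irreducible modules $\A_k^\lambda$}

By \eqref{eq:rank}, the diagrams of rank less than $m$ span a sub-bimodule of the $(\A_k,\CC\G_m)$-bimodule $\CC\calA_{k,m}$. Let $\Lb_m$ be the quotient. It has basis $\calX_m$, and by Lemma~\ref{lemma:cut}(a) it is a free right $\CC\G_m$-module with basis $\calW_m$.

Let $\Lambda$ be the set of labels $\lambda=[n-m,\lambda^*]$ such that $m$ is the rank of some diagram in $\calA_{k,k}$ and $\lambda^*\vdash m$, with $\lambda^*=[m]$ if the family is planar. For integers $n\ge2k$ these are partitions of $n$; otherwise the first part is only a placeholder. Define the $\A_k$-module
\begin{equation}\label{eq:module}
\A_k^\lambda=\Lb_m\ot_{\CC\G_m}\Sb^{\lambda^*}=\bigoplus_{w\in\calW_m}w\ot\Sb^{\lambda^*},
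\qquad\text{so that}\quad \dim\A_k^\lambda=|\calW_m|\,f^{\lambda^*}>0.
\end{equation}

\begin{thm}\label{thm:irreducible}
If $\A_k$ is semisimple, then the action map $\Phi:\A_k\to\bigoplus_{\lambda\in\Lambda}\End_\CC(\A_k^\lambda)$ is an isomorphism. Consequently each $\A_k^\lambda$ is irreducible, and every irreducible $\A_k$-module is isomorphic to exactly one of them.
\end{thm}

\begin{proof}
Let $\J_m$ be the ideal of $\A_k$ spanned by the diagrams of rank at most $m$, with $\J_{-1}=0$. For each $w\in\calW_m$, associativity and \eqref{eq:rank} show that $x\mapsto xw^T$ is a homomorphism $\Lb_m\to\J_m/\J_{m-1}$ of left $\A_k$-modules. By Lemma~\ref{lemma:cut}(b) and then \eqref{eq:young},
\[
\J_m/\J_{m-1}\;\cong\;\Lb_m^{\oplus|\calW_m|}\;\cong\;\bigoplus_{\lambda\in\Lambda,\ |\lambda^*|=m}(\A_k^\lambda)^{\oplus|\calW_m|f^{\lambda^*}} .
\]
Since $\A_k$ is semisimple, it is isomorphic as a left module to the direct sum of these quotients. This is \eqref{eq:intro}. An element of $\ker\Phi$ annihilates the right side of \eqref{eq:intro}, so it annihilates $1\in\A_k$ and is zero. Taking dimensions in \eqref{eq:intro} gives $\dim\A_k=\sum_\lambda(\dim\A_k^\lambda)^2$, so the injective map $\Phi$ is bijective. Finally, the irreducible modules of a direct sum of matrix algebras are the column spaces of its summands.
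\end{proof}

\section{Set-Partition Tableaux}\label{sec:tableaux}

We recall the definitions of \cite[Sec.~4]{HJ}. Let $\lambda\in\Lambda$ and $m=|\lambda^*|$, and compare disjoint sets by their largest elements.

\begin{definition}
Let $\pi$ be a set partition of $\{1,\dots,k\}$. A \emph{set-partition tableau} $\T$ of shape $\lambda$ and content $\pi$ has one block of $\pi$ in each box of $\lambda^*$, these $m$ blocks being distinct, and has the remaining blocks in increasing order in the last boxes of the first row. The blocks in $\lambda^*$ are called \emph{propagating}. The tableau is \emph{standard} if they increase along the rows and down the columns of $\lambda^*$.
\end{definition}

For integers $n\ge2k$, no filled box of the first row lies above another box, so this is the usual meaning of standard. The first row only records the remaining blocks, and in that sense the definition applies to every $n\in\CC$.

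Number the boxes of $\lambda^*$ as in $t_c$, and let $x_\T$ be the half diagram with set partition $\pi$ whose $i$th listed block is the entry of box $i$. Then $\T\mapsto x_\T$ is a bijection from tableaux of shape $\lambda$ to half diagrams of rank $m$. The tableaux for $\A_k$ are those with $x_\T\in\calX_m$, and we consider only these.

\subsection{Action of diagrams on set-partition tableaux}

\begin{definition}\label{def:action}
Let $d\in\calA_{k,k}$, and let $\T$ have content $\pi$. Place $\pi$ on the bottom row of $d$ and merge overlapping blocks into components. The \emph{top} of a component is its intersection with the top row of $d$. Suppose that the propagating blocks of $\T$ lie in $m$ different components, all with nonempty tops. Then $d(\T)$ is the tableau in which each propagating block is replaced by the top of its component and the other nonempty tops fill the first row. Otherwise $d(\T)=0$. We let $\ell(d,\T)$ be the number of components with empty top.
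\end{definition}

\subsection{Natural basis}

Let $\Nb_k^\lambda$ be the vector space with a basis $\{\N_\T\}$ indexed by the standard tableaux of shape $\lambda$. For any $\T$, replacing the $i$th smallest propagating block by $i$ gives a Young tableau $t(\T)$ of shape $\lambda^*$. If $\T$ is not standard, then $\N_\T$ is defined by Garnir straightening. That is, if $\n_{t(\T)}=\sum_u c_u\n_u$ with each $u$ standard, then $\N_\T=\sum_uc_u\N_{\T_u}$, where $\T_u$ is $\T$ with its propagating blocks rearranged so that $t(\T_u)=u$. For standard $\T$, put
\begin{equation}\label{eq:natural}
d\cdot\N_\T=\begin{cases}n^{\ell(d,\T)}\,\N_{d(\T)}&\text{if }d(\T)\ne0,\\ 0&\text{if }d(\T)=0.\end{cases}
\end{equation}

\begin{examp}
Let $k=5$, $\lambda^*=[2,1]$, and $d=\{3,4,1'\mid 2,2'\mid 1,3'\mid 5\mid 4'\mid 5'\}$. For the tableau $\T$ below, $x_\T=\{1,1'\mid 2,2'\mid 3,5,3'\mid 4\}$ and $d\,x_\T=n\,\{3,4,1'\mid 2,2'\mid 1,3'\mid 5\}$, in agreement with
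\[
\T=\spt{4}{1}{3,5}{2}\qquad\text{and}\qquad d(\T)=\spt{5}{3,4}{1}{2}\ .
\]
Straightening gives $d\cdot\N_\T=n\N_{\T_1}-n\N_{\T_2}$, where
\[
\T_1=\spt{5}{1}{3,4}{2}\qquad\text{and}\qquad \T_2=\spt{5}{1}{2}{3,4}\ .
\]
\end{examp}

\begin{thm}[Halverson and Jacobson]\label{thm:main}
For each of the ten algebras $\A_k$ and every $n\in\CC$, the rule \eqref{eq:natural} defines an $\A_k$-module structure on $\Nb_k^\lambda$, and $\Nb_k^\lambda\cong\A_k^\lambda$. If $\A_k$ is semisimple, and in particular if $n\ge2k$ is an integer, then the modules $\Nb_k^\lambda$ for $\lambda\in\Lambda$ are irreducible, pairwise nonisomorphic, and include every irreducible $\A_k$-module.
\end{thm}

\begin{proof}
Write $x_\T=w\sigma$ as in Lemma~\ref{lemma:cut}(a). Box $i$ of $\T$ holds the $\sigma(i)$th smallest propagating block, so $t(\T)=\sigma(t_c)$ and
\[
x_\T\ot\n_{t_c}=w\ot\n_{t(\T)}.
\]
Therefore $\N_\T\mapsto x_\T\ot\n_{t_c}$ takes the basis of $\Nb_k^\lambda$ bijectively to a basis of \eqref{eq:module}. By the definition of straightening, the same formula holds when $\T$ is not standard.

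The components in Definition~\ref{def:action} are those of $d$ stacked on $x_\T$, with the bottom vertex $i'$ marking the component of box $i$. So $d(\T)\ne0$ exactly when $d\circ x_\T$ has rank $m$, and in that case $x_{d(\T)}=d\circ x_\T$ and $\ell(d,\T)=\ell(d,x_\T)$. Thus \eqref{eq:natural} is the action of $d$ on $\A_k^\lambda$. The last assertion follows from Theorem~\ref{thm:irreducible} and Lemma~\ref{lemma:semisimple}.
\end{proof}

\subsection{Other models}

The proof is now complete. The following remarks, which are not used elsewhere, check that $\A_k^\lambda$ is the module that carries the label $\lambda$ in each of the descriptions in \cite{HJ}.

\begin{rem}[Symmetric diagrams]
By Lemma~\ref{lemma:cut}(b), the symmetric $m$-diagrams of \cite[Sec.~3.3]{HJ} are the products $\bar w=ww^T$ with $w\in\calW_m$. We have $d\circ\bar w\circ d^T=(d\circ w)\circ(d\circ w)^T$, which has rank less than $m$ if $d\circ w$ does. Otherwise $d\circ w=u\sigma$ with $u\in\calW_m$ and $\sigma\in\G_m$. In that case $d\circ\bar w\circ d^T=\bar u$ and $\ell(d,\bar w)=\ell(d,w)$, and the $i$th propagating block of $\bar w$ is sent to the $\sigma(i)$th of $\bar u$. So the action on \eqref{eq:module} becomes
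\[
d\cdot(\bar w\ot v)=n^{\ell(d,\bar w)}\,(d\circ\bar w\circ d^T)\ot\sigma v,
\]
which is the twisted conjugation action of \cite[Sec.~3.4]{HJ}.
\end{rem}

\begin{rem}[The regular representation]
The element $\e_\lambda$ of \cite[Sec.~3.2]{HJ} is a nonzero multiple of $w_0\,p_{\lambda^*}w_0^T$ for a particular $w_0\in\calW_m$. The map $x\mapsto xw_0^T$ embeds $\Lb_m\,p_{\lambda^*}\cong\A_k^\lambda$ in $\A_k/\J_{m-1}$, and the class of $\e_\lambda$ is a nonzero vector in the image. When $\A_k$ is semisimple the image is irreducible, so it equals $(\A_k\e_\lambda+\J_{m-1})/\J_{m-1}$.
\end{rem}

\begin{rem}[Schur-Weyl duality]
Let $\A_k=\Pb_k(n)$ for an integer $n\ge2k$, let $\V=\CC^n$, and put $H_j=\Hom_{\Sb_n}(\Sb^\lambda,\V^{\ot j})$. Schur-Weyl duality \cite{Jo,HR} says that $H_k$ is an irreducible $\Pb_k(n)$-module. As an $\Sb_n$-module, $\V^{\ot j}$ is a sum of permutation modules on $b$-tuples of distinct colors with $b\le j$. Such a permutation module is $\bigoplus_{\mu\vdash b}\mathsf{Ind}_{\Sb_b\times\Sb_{n-b}}^{\Sb_n}(\Sb^\mu\boxtimes\CC)\ot\Sb^\mu$ as a module for $\Sb_n\times\Sb_b$. By Pieri's rule, $H_j=0$ for $j<m$, and $H_m$ contains a copy of $\Sb^{\lambda^*}$. A $(k,m)$-diagram of rank $j<m$ factors through a row of $j$ vertices, so it annihilates $H_m$, while the matrix $M_x$ of a half diagram is injective. Hence $x\ot\phi\mapsto M_x\phi$ is a nonzero homomorphism $\A_k^\lambda\to H_k$, and so an isomorphism.
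\end{rem}

\section{Characters}\label{sec:characters}

Assume that $n\ne0$, and let $\chi^\lambda_{\A_k}$ be the character of $\A_k^\lambda$. Put $\e=\frac1n\{1,2\mid1',2'\}$ for the Brauer and Temperley-Lieb algebras, and $\e=\frac1n\{1\mid1'\}$ for the others. For $\kappa\vdash r\le k$, let $\gamma_\kappa\in\Sb_r$ have cycle type $\kappa$. As in \cite[Sec.~5]{HJ}, we evaluate the characters on those elements $\gamma_\kappa\ot\e^{\ot s}$ that lie in $\A_k$, where $\ot$ now places diagrams side by side.

\subsection{Fixed points}

Let $\calW_{r,m}$ be the set of ordered half diagrams in $\calA_{r,m}$. We view its elements as set partitions of $\{1,\dots,r\}$ with $m$ marked blocks. For $\mu\vdash m$, let $\F^{\mu,\kappa}_{\A_k}$ be the number of $u\in\calW_{r,m}$ such that $\gamma_\kappa u=u\sigma$ with $\sigma$ of cycle type $\mu$. This condition says that $\gamma_\kappa$ permutes the blocks of $u$, and permutes the marked blocks among themselves with cycle type $\mu$.

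\begin{prop}\label{prop:trace}
If $\lambda\in\Lambda$ and $|\lambda^*|=m$, then
\[
\chi^\lambda_{\A_k}(\gamma_\kappa\ot\e^{\ot s})=\sum_{\mu\vdash m}\F^{\mu,\kappa}_{\A_k}\,\chi^{\lambda^*}_{\Sb_m}(\gamma_\mu).
\]
\end{prop}

\begin{proof}
Let $d$ be the diagram $n^s\,\gamma_\kappa\ot\e^{\ot s}$. The summand $w\ot\Sb^{\lambda^*}$ of \eqref{eq:module} contributes $n^{\ell(d,w)}\chi^{\lambda^*}_{\Sb_m}(\sigma)$ to the trace of $d$ if $d\circ w=w\sigma$ for some $\sigma\in\G_m$, and contributes nothing otherwise. The last $k-r$ top vertices of $d$ form $s$ non-propagating blocks, so a contributing $w$ consists of these blocks placed beside some $u\in\calW_{r,m}$. For every $w$ of this form, $\ell(d,w)=s$, and the condition $d\circ w=w\sigma$ reads $\gamma_\kappa u=u\sigma$.
\end{proof}

\subsection{The partition algebra}

Write $\nu\mid\kappa$ if $\nu$ is a sequence of positive integers, one for each part of $\kappa$, with $\nu_j$ dividing $\kappa_j$. Let $\m_i(\nu)$ be the number of terms of $\nu$ equal to $i$, and let $\stirling{a}{b}$ be the Stirling number of the second kind.

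\begin{thm}[{\cite[Sec.~5.2]{HJ}}]
For all $\kappa\vdash r\le k$ and $\mu\vdash m$,
\[
\F^{\mu,\kappa}_{\Pb_k(n)}=\sum_{\nu\mid\kappa}\prod_i\sum_t\stirling{\m_i(\nu)}{t}\binom{t}{\m_i(\mu)}\,i^{\m_i(\nu)-t}.
\]
\end{thm}

\begin{proof}
Let $h$ be a permutation of a finite set $Y$ with $t_i$ cycles of length $i$ for each $i$. We count the surjections $f:\{1,\dots,r\}\to Y$ with $f\gamma_\kappa=hf$. Such a map sends the $j$th cycle of $\gamma_\kappa$ onto a cycle of $h$ whose length $\nu_j$ divides $\kappa_j$, and it can do so in $\nu_j$ ways once that cycle is chosen. The cycles with $\nu_j=i$ must cover all $t_i$ cycles of length $i$. So the number of surjections is
\[
\sum_{\nu\mid\kappa}\prod_i t_i!\stirling{\m_i(\nu)}{t_i}\,i^{\m_i(\nu)}.
\]
The fibers of $f$ form a set partition whose blocks $\gamma_\kappa$ permutes with the cycle type of $h$. Each such set partition arises from exactly $\prod_it_i!\,i^{t_i}$ maps, this being the order of the centralizer of $h$. Its marked blocks can be chosen in $\prod_i\binom{t_i}{\m_i(\mu)}$ ways, since they must form $\m_i(\mu)$ of the cycles of length $i$. Dividing by the first number, multiplying by the second, and summing over all $(t_1,t_2,\dots)$ gives the formula.
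\end{proof}

\subsection{Subalgebras}

For a planar family $\gamma_\kappa$ is the identity, and Proposition~\ref{prop:trace} gives the character value $|\calW_{r,m}|$. The non-planar formulas are as follows, with $(-1)!!=1$.

\begin{thm}[{\cite[Sec.~5.3]{HJ}}]
Let $\ds_i=\m_i(\kappa)-\m_i(\mu)$. Then $\F^{\mu,\kappa}_{\R_k}=\prod_i\binom{\m_i(\kappa)}{\m_i(\mu)}$, and for $\A_k=\B_k(n)$ or $\RB_k(n)$,
\[
\F^{\mu,\kappa}_{\A_k}=\prod_i\binom{\m_i(\kappa)}{\m_i(\mu)}\sum_{0\le 2t\le\ds_i}\binom{\ds_i}{2t}(2t-1)!!\;i^t\,\varepsilon_i^{\,\ds_i-2t},
\]
where $\varepsilon_i=\frac{1+(-1)^i}{2}$ for $\B_k(n)$ and $\varepsilon_i=\frac{3+(-1)^i}{2}$ for $\RB_k(n)$.
\end{thm}

\begin{proof}
In these families the marked blocks are single points, so they make up $\m_i(\mu)$ of the $i$-cycles of $\gamma_\kappa$ for each $i$. The unmarked blocks are the orbits of a permutation $\tau$ of the remaining points that commutes with $\gamma_\kappa$ and satisfies $\tau^2=1$. It is the identity for $\R_k$, has no fixed points for $\B_k(n)$, and is unrestricted for $\RB_k(n)$. Among the $\ds_i$ remaining $i$-cycles, $\tau$ exchanges some $t$ pairs, each in one of $i$ ways. It rotates each of the others by $0$ or, if $i$ is even, by $i/2$. Exactly $\varepsilon_i$ of these rotations are allowed.
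\end{proof}

\end{document}
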